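# Block Acceleration With One Shuffle: On Constant Stepsizes for Least-Squares With Many Blocks

Claude

*Autonomous unpublished manuscript*

## Abstract

With a well-chosen constant stepsize, block gradient descent (BGD) can solve least-squares as fast as a momentum method. This is known under rigid structure: two orthogonal blocks, or the consistently ordered and Stieltjes matrices of Young and Kahan. For general problems, constant-stepsize guarantees grow linearly with the condition number $\kappa$.

We show that one shuffle can replace this structure. Normalize the columns, put them in a random order, and keep that order forever. Then BGD with one constant stepsize needs $O(\sqrt{\chi L\kappa}\,\log n)$ sweeps to halve the error. Here $L$ is the largest eigenvalue of the Hessian and $\chi$ is the largest *variance inflation factor* of the regression. The bound holds for every least-squares problem, and up to the logarithm it cannot be improved by any order or by any constant stepsizes in $(0,2)$. When $\chi L$ is bounded, it is the rate of the heavy ball method up to the logarithm. Consequences include acceleration for elliptic systems with no assumption on signs or sparsity, and the complexity $\kappa^{3/4}$ for nearly square Gaussian regression. The main proof idea is to write the skew-symmetric part of a sweep as a matrix martingale in the bits of the random order.

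## 1 Introduction

Block coordinate methods update one group of variables at a time, and their stepsizes are usually chosen to make each update as good as possible. Peng & Yin (2024) showed that this choice can be far from the best. For least-squares with two orthogonal blocks, they found constant stepsizes with which cyclic block gradient descent outruns the heavy ball method (HB), without any momentum. They asked what happens with many blocks, and singled out the case of $n$ normalized columns, where orthogonality is no restriction.

The question is an old one in numerical analysis, where the method is called successive over-relaxation (SOR). Young (1954) proved that it accelerates on consistently ordered matrices. Kahan (1958) proved this for Stieltjes matrices, whose off-diagonal entries are nonpositive. For a general positive definite matrix, the classical guarantee is $O(\kappa\log n)$ sweeps (Oswald, 1994). Reordering removes the logarithm but leaves the factor $\kappa$ (Oswald & Zhou, 2017).

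Does acceleration without momentum really depend on a sparsity or sign pattern? To answer this, we consider

$$\min_{x\in\mathbb R^n}\ \tfrac12\|Ax-y\|^2,\qquad A=[A_1\ \cdots\ A_m],\qquad H:=A^\top A,$$

where $A$ has full column rank and each block has at most $b$ columns. A *sweep* visits the blocks in a fixed order and updates

$$x_j\leftarrow x_j-\gamma_jA_j^\top(Ax-y).\tag{BGD}$$

**Theorem 1 (Informal).** *Suppose Assumption 1 holds and $b=1$. Shuffle the blocks once and use one suitable constant stepsize. Then BGD is slower than HB by a factor of at most $O(\sqrt{\chi L}\log n)$.*

**Assumption 1.** $A_j^\top A_j=I$ and $\|(H^{-1})_{jj}\|\le\chi$ for every $j$, and $\mu I\preceq H\preceq LI$. We write $\kappa:=L/\mu$.

Section 2 sets up our measure of complexity, and Section 3 explains Assumption 1. Section 4 states the upper bound and matching lower bounds. Section 5 discusses earlier work, Section 6 gives applications, and Section 7 concludes. The proofs are in the appendices.

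## 2 Quantifying Optimality

### 2.1 Counting Sweeps

With their best parameters, gradient descent (GD) and HB have linear rates $1-\Theta(1/\kappa)$ and $1-\Theta(1/\sqrt\kappa)$, respectively (Polyak, 1964). An iteration of either costs about as much as a sweep.

Let $x^\star$ be the minimizer. A sweep maps $x-x^\star$ to $M(x-x^\star)$ for some matrix $M$. Write $\|x\|_H^2:=x^*Hx$, and use the same notation for the induced operator norm. We measure complexity by

$$\mathcal T:=\sum_{t\ge0}\|M^t\|_H .$$

Unlike the spectral radius, $\mathcal T$ accounts for transients. If all stepsizes lie in $(0,2)$, no update increases the objective. In that case $\mathcal T$ is within a factor of $2$ of the number of sweeps needed to halve $\|x-x^\star\|_H$ from the worst start.

### 2.2 Block Gradient Descent

The order enters through a single skew-symmetric matrix $\Sigma$, whose blocks are

$$\Sigma_{jl}:=\begin{cases}\ \ H_{jl}&\text{if block $j$ is visited after block $l$},\\ -H_{jl}&\text{if block $j$ is visited before block $l$},\\ \ \ 0&\text{if } j=l.\end{cases}$$

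The stepsizes enter through $\tau_j:=2/\gamma_j-1$ and $\Theta:=\operatorname{diag}(\tau_1I,\dots,\tau_mI)$.

**Lemma 1.** *Suppose Assumption 1 holds and the stepsizes are nonzero. Then*

$$H^{1/2}MH^{-1/2}=(N-I)(N+I)^{-1},\qquad N:=H^{-1/2}(\Theta+\Sigma)H^{-1/2}.$$

We write $K:=H^{-1/2}\Sigma H^{-1/2}$ for the skew-symmetric part of $N$. It does not depend on the stepsizes.

## 3 On Assumption 1

### 3.1 What $\chi$ Measures

Once its blocks are orthonormalized, every problem satisfies Assumption 1 with $\chi=1/\mu$. The point is that $\chi$ can often be taken much smaller.

For $b=1$, the number $(H^{-1})_{jj}$ is the variance inflation factor of the $j$-th regressor. For any $b$, the Schur complement formula gives $\|(H^{-1})_{jj}\|=1/\sin^2\theta_j$. Here $\theta_j$ is the smallest principal angle between the range of $A_j$ and the span of the other blocks.

Thus $\mu$ measures how close the columns are to being dependent, whereas $\chi$ measures how well a *single* block is explained by the others. If the small eigenvalues of $H$ are few and their eigenvectors are spread out, then $\chi$ is bounded while $\kappa$ is large.

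### 3.2 The Technical Role of $\chi$

Acceleration follows from one inequality.

**Lemma 2.** *Suppose Assumption 1 holds and, for some $\beta\ge\sqrt L$,*

$$|x^*\Sigma x|\le\beta\,\|x\|\,\|x\|_H\qquad\text{for all }x\in\mathbb C^n.\tag{1}$$

*Then the common stepsize $\gamma=2/(1+\beta\sqrt\mu)$ gives*

$$\|M^t\|_H\le(1+\sqrt2)\exp\Big(-\frac{2\sqrt\mu}{5\beta}\,t\Big)\qquad\text{for all }t\ge0 .$$

**Example 1.** With two blocks, $\Sigma=\frac12(EH-HE)$ for $E=\operatorname{diag}(-I,I)$. Hence $|x^*\Sigma x|\le\|Ex\|_H\|x\|_H$, and (1) holds with $\beta=\sqrt L$. This recovers the $\sqrt\kappa$ scaling of Peng & Yin (2024).

With more blocks, $\Sigma$ can couple two directions of small curvature, and then (1) requires a large $\beta$. This coupling is a signed sum over pairs of blocks. A small $\chi$ prevents a few terms from dominating the sum, and a random order makes the signs cancel.

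## 4 Stepsizes and Convergence Rates

**Theorem 1.** *Suppose Assumption 1 holds. For $\delta\in(0,1)$, set*

$$p:=\lceil\log(3n/\delta)\rceil,\qquad \beta:=18\,p\sqrt{\chi L(L+b)},\qquad\gamma:=\frac{2}{1+\beta\sqrt\mu}.$$

*Draw the order of the blocks uniformly at random, once. With probability at least $1-\delta$, BGD with the common stepsize $\gamma$ satisfies, for all $t\ge 0$ and all starting points,*

$$\|x^t-x^\star\|_H\le(1+\sqrt2)\exp\Big(-\frac{2\sqrt\mu}{5\beta}\,t\Big)\|x^0-x^\star\|_H .$$

*In particular, $\mathcal T=O\big(\sqrt{\chi(L+b)\kappa}\,\log(3n/\delta)\big)$.*

**Remark 1.** Take $b=1$. The trivial choice $\chi=1/\mu$ recovers the classical $O(\kappa\log n)$ bound, and every smaller $\chi$ improves on it. If $\chi L=O(1)$, the bound is $O(\sqrt\kappa\log n)$.

**Remark 2.** The stepsize needs only bounds on $\mu$, $L$ and $\chi$. By (4) in Appendix A, misjudging $\beta\sqrt\mu$ by a factor $c\ge1$ costs a factor of $O(c)$ in the number of sweeps.

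The next theorem shows that neither the dependence on $\chi$ nor the shuffle can be dropped. Its matrix is fixed first. The order and the stepsizes may then be tuned to it, with a separate stepsize for each coordinate.

**Theorem 2.** *Let $L\ge3$, $\chi\ge32$ and $0<\mu\le1/\chi$. There is a problem with $b=1$ and $n=O(\kappa^2)$ that satisfies Assumption 1 and has the following properties.*

- *(a) For every order and all constant stepsizes in $(0,2)$, $\ \mathcal T\ge\frac1{100}\sqrt{\chi L\kappa}$.*
- *(b) For every order and all real constant stepsizes, $\ \mathcal T\ge\frac1{20}\sqrt{\chi\kappa}$.*
- *(c) For the order $1,\dots,n$ and all real constant stepsizes, $\ \mathcal T\ge\frac1{25}\kappa$.*

Part (a) matches Theorem 1 in all three parameters, up to a factor of $O(\log\kappa)$. Part (b) shows that, for bounded $L$, stepsizes outside $(0,2)$ do not help. Part (c), with $L=3$ and $\chi=32$, gives a problem on which the given order needs $\Omega(\kappa)$ sweeps and a shuffled order needs $O(\sqrt\kappa\log\kappa)$.

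The rate is also sharp on individual problems.

**Theorem 3.** *Let $b=1$ and $n\ge2$, let $H$ have unit diagonal, and let $\lambda$ be its smallest eigenvalue.*

- *(a) For every order and every common stepsize, $\mathcal T\ge1/(2\sqrt\lambda)$.*
- *(b) Define*

$$\chi_0:=\min_j(H^{-1})_{jj},\qquad \zeta:=\min_j\sum_{l\ne j}H_{jl}^2,\qquad\varrho:=\max_{j\ne l}\frac{|(H^{-1})_{jl}|}{\sqrt{(H^{-1})_{jj}(H^{-1})_{ll}}}.$$

*For a given order, let $\mathcal T_{\min}$ be the infimum of $\mathcal T$ over all real constant stepsizes. Over a uniformly random order,*

$$\mathbb E\,\mathcal T_{\min}^2\ge\frac{(1-\varrho)\,\zeta\,\chi_0}{12\,\lambda}.$$

**Remark 3.** Peng & Yin (2024) wondered whether $n$ blocks might make BGD $n$ times faster than HB. By Theorems 2(b) and 3(a), this does not happen in general. What survives with many blocks is the $\sqrt\kappa$ scaling, at a price governed by $\chi L$.

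## 5 Related Work

### 5.1 BGD Versus Classical SOR Theory

A Hessian with two blocks is consistently ordered, and the equal stepsizes of Peng & Yin (2024) are Young's relaxation parameter. The theories of Young and Kahan (see Varga, 2000) use the graph or the signs of $H$. Theorem 1 uses neither. It complements them rather than containing them: in Example 1, acceleration occurs although $\chi$ can be of order $1/\mu$.

Lemma 1 is classical, as is the idea of bounding SOR eigenvalues through quadratic forms in the triangular part of $H$ (Ostrowski, 1954). Related inequalities govern symmetric SOR (Axelsson, 1994). Lemma 2 combines this idea with the theorem of Crouzeix & Palencia (2017). The new step is to prove (1) without structure.

### 5.2 One Shuffle Versus Other Orders

Oswald (1994) and Sun & Ye (2021) showed that a cyclic order can be slow. Oswald & Zhou (2017) and Lee & Wright (2019) used reordering to remove losses that depend on the dimension. For recent sharp analyses of cyclic and permuted methods, see Yu & Diakonikolas (2026) and arXiv:2612.09654. We know of no earlier result in which reordering improves the exponent of $\kappa$ for unstructured matrices.

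Our proof splits the order dyadically, as in the usual logarithmic bound for triangular truncation (Kwapień & Pełczyński, 1970; Oswald, 1994). We observe that, for a random order, the pieces form a martingale. The matrix in Theorem 2 is assembled from copies of the example of Sun & Ye (2021).

### 5.3 Constant Stepsizes Versus Momentum and Schedules

With momentum and fresh randomness at each step, coordinate descent needs $O(1/\sqrt\mu)$ passes per halving of the error (Lee & Sidford, 2013). This is better than Theorem 1, and Theorem 2 shows that constant stepsizes in a fixed order cannot match it in general. Kamri et al. (2025) give numerical evidence that the standard acceleration scheme is inefficient when run cyclically.

GD can also be accelerated by varying its stepsize over time (Young, 1953; Altschuler & Parrilo, 2023). Our stepsize is constant, and every update is a descent step.

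## 6 Applications

### 6.1 Elliptic Systems

BGD depends on $A$ and $y$ only through $H$ and $A^\top y$, so our results apply to any positive definite linear system. Let $\Delta$ be a direct sum of a fixed number of copies of the standard $(2d+1)$-point Dirichlet Laplacian on the unit cube. It has mesh width $h$ and is scaled to have diagonal $2d$.

**Corollary 1.** *Let $b=1$, and let $H$ have unit diagonal and satisfy $c_1\Delta\preceq H\preceq c_2\Delta$ for constants $c_1,c_2>0$. With probability at least $1-1/n$, one shuffle and one constant stepsize give*

$$\mathcal T=O\big(h^{-1}\log^{3/2}(1/h)\big)\ \text{ if }d=2,\qquad \mathcal T=O\big(h^{-1}\log(1/h)\big)\ \text{ if }d\ge3 .$$

*Every order and every common stepsize give $\mathcal T=\Omega(h^{-1})$.*

Here $\kappa\asymp h^{-2}$. The only hypothesis is spectral equivalence, which uniform ellipticity or Korn's inequality typically provides. Rough coefficients, wide stencils and coupled systems are therefore allowed.

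### 6.2 Gaussian Regression

**Corollary 2.** *Let $A$ be an $(n+k)\times n$ standard Gaussian matrix with normalized columns, where $n^{2/3}\le k\le n$, and let $b=1$. With probability $1-o(1)$ over $A$, the condition number is $\kappa\asymp(n/k)^2$ and the following hold.*

- *With one constant stepsize, $\mathcal T=O(\kappa^{3/4}\log n)$ for all but a fraction $1/n$ of the orders.*
- *Over a uniformly random order, $(\mathbb E\,\mathcal T_{\min}^2)^{1/2}=\Omega(\kappa^{3/4})$.*

When $n/k$ is a power of $n$, BGD is thus polynomially faster than optimally tuned GD on these problems. Its exponent lies halfway between those of GD and HB.

### 6.3 Generalized Alternating Projection and Sampling

As Peng & Yin (2024) note for two blocks, a sweep acts on $A(x-x^\star)$ as a product of the relaxed projections $I-\gamma A_jA_j^\top$. Theorem 1 therefore applies to generalized alternating projection (Fält & Giselsson, 2017) onto many subspaces whose normal spaces are linearly independent. In that setting $\chi=\max_j\sin^{-2}\theta_j$.

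Adding independent Gaussian noise of variance $\gamma(2-\gamma)$ to each update gives the over-relaxed Gibbs sampler of Adler (1981) for $\mathcal N(x^\star,H^{-1})$; see Fox & Parker (2017). The difference between two chains driven by the same noise evolves by $M$. So the bound of Theorem 1 also holds for the Wasserstein distance to the target, measured in $\|\cdot\|_H$.

## 7 Conclusion and Future Work

After one shuffle, a constant stepsize accelerates BGD on general least-squares problems, to an extent set by the variance inflation factors. With normalized columns, the worst-case complexity is $\sqrt{\chi L\kappa}$ up to a logarithm. Three questions remain open.

- Can a carefully chosen order remove the logarithm?
- What is the right dependence on the block size? Our lower bounds concern $b=1$, and Theorem 1 is most useful for small blocks.
- Our lower bounds assume that the stepsizes and the order do not change between sweeps. Can varying them improve the dependence on $\chi L$?

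## Appendix A: Elementary Lemmas

We write $\widetilde M:=H^{1/2}MH^{-1/2}$, so that $\|M^t\|_H=\|\widetilde M^t\|$. The imaginary unit is $\mathrm i$. We use two published inequalities.

**Numerical range** (Crouzeix & Palencia, 2017). If $f$ is analytic near the numerical range $\{w^*Nw:\|w\|=1\}$ of a square matrix $N$, then

$$\|f(N)\|\le(1+\sqrt2)\max_{\|w\|=1}|f(w^*Nw)|.\tag{2}$$

**Matrix martingales** (Tropp, 2011, Theorem 2.3, applied with $\log\cosh(\theta X)\preceq\theta^2X^2/2$). Let $\epsilon_1,\epsilon_2,\dots$ be finitely many independent uniform signs. Let $X_k$ be a Hermitian $n\times n$ matrix determined by $\epsilon_1,\dots,\epsilon_{k-1}$. Then, for $t,v>0$,

$$\mathbb P\Big(\lambda_{\max}\Big(\sum_k\epsilon_kX_k\Big)\ge t\ \text{ and }\ \Big\|\sum_kX_k^2\Big\|\le v\Big)\le n\,e^{-t^2/(2v)}.\tag{3}$$

*Proof of Lemma 1.* List the blocks in the order in which they are visited. Let $\mathcal L$ be the strictly lower block-triangular part of $H$, and let $\Gamma:=\operatorname{diag}(\gamma_jI)$. A sweep solves

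$$(\Gamma^{-1}+\mathcal L)(x^+-x)=-H(x-x^\star).$$

Since $H=I+\mathcal L+\mathcal L^\top$ and $\Sigma=\mathcal L-\mathcal L^\top$, we have $2(\Gamma^{-1}+\mathcal L)=\Theta+\Sigma+H$. Hence $N+I$ is invertible and $\widetilde M=I-2(N+I)^{-1}$. ∎

*Proof of Lemma 2.* Consider any common value $\tau>0$ of the $\tau_j$. Let $w=H^{1/2}x$ be a unit vector and put $u:=\|x\|^2\in[1/L,1/\mu]$. Then $z:=w^*Nw=\tau u+\mathrm i\eta$ with $\eta$ real, and (1) gives $\eta^2\le\beta^2u$. Therefore

$$1-\Big|\frac{z-1}{z+1}\Big|^2=\frac{4\tau u}{(1+\tau u)^2+\eta^2}\ge\frac{4\tau}{L+2\tau+\tau^2/\mu+\beta^2}.\tag{4}$$

Take $\tau=\beta\sqrt\mu$. Since $\mu\le1\le L\le\beta^2$, the last denominator is at most $5\beta^2$. So the right side is at least $4\sqrt\mu/(5\beta)$. Now apply (2) to $f(z)=\big(\frac{z-1}{z+1}\big)^t$. ∎

The next two lemmas serve the lower bounds. A zero stepsize gives $\mathcal T=\infty$, so we assume throughout that the stepsizes are nonzero.

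**Lemma 3.** *We have $\mathcal T\ge\frac12\|N+I\|\ge\frac12\|K\|$. Moreover, if $\|(N-\mathrm i\eta I)w\|\le\sigma\|w\|$ for some $w\ne0$ and $0<\sigma\le\eta/2$, then $\mathcal T\ge\eta^2/(4\sigma)$.*

*Proof.* Assume $\mathcal T<\infty$. The Neumann series gives $\|(\widetilde M-zI)^{-1}\|\le\mathcal T$ whenever $|z|=1$. For $z=1$, the inverse is $-\frac12(N+I)$, and $K$ is the skew-symmetric part of $N+I$.

For $z=(\mathrm i\eta-1)/(\mathrm i\eta+1)$, we have

$$(\widetilde M-zI)(N+I)w=\frac{2}{\mathrm i\eta+1}(N-\mathrm i\eta I)w .$$

The right side has norm at most $2\sigma\|w\|/\eta$, while $\|(N+I)w\|\ge(\eta-\sigma)\|w\|\ge\eta\|w\|/2$. ∎

**Lemma 4.** *Let $U\succ0$, let $V$ be skew-Hermitian, and let $v$ be a unit vector with $Vv=0$. Then the smallest singular value of $U+V$ is at most $v^*Uv$.*

*Proof.* Put $w:=(U+V)^{-1}v$. Then $1=v^*(U+V)w=v^*Uw$, and $w^*Uw=\operatorname{Re}(w^*v)\le\|w\|$. The Cauchy–Schwarz inequality gives $1\le(v^*Uv)\|w\|$. ∎

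## Appendix B: Proof of the Main Result (Theorem 1)

By Lemma 2, it suffices to prove that (1) holds with probability at least $1-\delta$. Let $E_j$ be the coordinate projection onto block $j$, and let $C:=H-I$, whose diagonal blocks vanish. Note that $e^{-p}\le\delta/(3n)$.

### B.1 The Order as a Martingale

Give each block $j$ an infinite string $(\epsilon_{r,j})_{r\ge1}$ of independent uniform signs. Visit the blocks in lexicographic order of their strings, with $-1$ before $+1$. This order is uniformly random.

For $j\ne l$, let $G_{jl}$ be the first position at which the two strings differ. Define $C_r$ by keeping the blocks $C_{jl}$ with $G_{jl}\ge r$ and setting the others to zero. Then $C_r$ depends only on the signs at positions before $r$. Up to a permutation, $I+C_r$ is a direct sum of principal submatrices of $H$, so $\|C_r\|\le L$.

Let $\mathcal A$ be the event that $G_{jl}\le3p$ for all $j\ne l$. A union bound gives

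$$\mathbb P(\mathcal A^c)\le\tfrac12n^2\,8^{-p}\le\delta^2/18.$$

On $\mathcal A$ we have

$$\Sigma=\frac12\sum_{r=1}^{3p}\sum_{j=1}^m\epsilon_{r,j}\,(E_jC_r-C_rE_j).\tag{5}$$

Indeed, the $(j,l)$ block of the $r$-th inner sum, times $\frac12$, is $\frac12(\epsilon_{r,j}-\epsilon_{r,l})(C_r)_{jl}$. This vanishes unless $r=G_{jl}$, and in that case it equals $\epsilon_{r,j}H_{jl}=\Sigma_{jl}$.

Each inner sum is the commutator of $C_r$ with a diagonal sign matrix. Hence, on $\mathcal A$,

$$\|\Sigma\|\le3pL.\tag{6}$$

### B.2 A Bound on Subsampled Columns

**Lemma 5.** *For each $j$, with probability at least $1-e^{-p}$,*

$$\sum_{r=1}^{3p}\|H^{-1/2}C_rE_j\|_F^2\le34\,p\,b\chi L.$$

*Proof.* Condition on the string of block $j$. The variables $G_l:=G_{jl}$, for $l\ne j$, are then independent, with $\mathbb P(G_l\ge r)=2^{1-r}$.

View $Z:=(H^{-1/2}C_rE_j)_{r\le3p}$ as a single Euclidean vector. It is the sum of the independent vectors

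$$Y_l:=\big(\mathbf 1\{G_l\ge r\}\,H^{-1/2}E_lCE_j\big)_{r\le3p},\qquad l\ne j.$$

*The mean.* We have $\mathbb EZ=(2^{1-r}H^{-1/2}CE_j)_{r\le 3p}$ and $CH^{-1}C=H-2I+H^{-1}$. Thus $\|\mathbb EZ\|^2\le\frac43b\chi$.

*The summands.* Put $c_l:=\chi\|H_{lj}\|_F^2$. By Assumption 1, $\|Y_l\|^2\le c_lG_l$. Also $\sum_lc_l\le\chi\operatorname{tr}(H^2)_{jj}\le b\chi L$. For every integer $k\ge1$,

$$\mathbb EG_l^k\le\mathbb E\big[G_l(G_l+1)\cdots(G_l+k-1)\big]=2^kk!\le2^k(2k-1)!!\,.$$

So each even moment of $\|Y_l\|$ is at most the same moment of $\sqrt{2c_l}\,\xi_l$, where the $\xi_l$ are independent standard Gaussians.

*The fluctuation.* Let $s_l$ be fresh independent uniform signs. Then

$$\mathbb E\|Z-\mathbb EZ\|^{2p}\le4^p\,\mathbb E\Big\|\sum_ls_lY_l\Big\|^{2p}\le4^p\,\mathbb E\Big(\sum_ls_l\|Y_l\|\Big)^{2p}\le4^p\,\mathbb E\Big(\sum_l\sqrt{2c_l}\,\xi_l\Big)^{2p}\le(8p\,b\chi L)^p .$$

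The first step is symmetrization. For the second, expand the power, note that every product of signs has mean $0$ or $1$, and apply Cauchy–Schwarz to each inner product. The third compares even moments term by term. The last uses $(2p-1)!!\le p^p$.

By Markov's inequality, $\|Z-\mathbb EZ\|^2\le8ep\,b\chi L$ with probability at least $1-e^{-p}$. Finally, $(\sqrt{4/3}+\sqrt{8e})^2\le34$. ∎

Let $\mathcal B$ be the event that the bound of Lemma 5 holds for all $j$. Then $\mathbb P(\mathcal B^c)\le\delta/3$.

### B.3 One Curvature Scale

Fix $s>0$ and put $R:=(H+sI)^{-1/2}$. We will use both $R^2\preceq H^{-1}$ and $R^2\preceq I/s$. Define

$$F_{r,j}:=RE_jC_rR,\qquad X_{r,j}:=\tfrac{\mathrm i}2\big(F_{r,j}-F_{r,j}^\top\big).$$

The matrices $X_{r,j}$ are Hermitian, and they depend only on signs at positions before $r$. By (5), $\mathrm iR\Sigma R=\sum_{r\le3p,\,j}\epsilon_{r,j}X_{r,j}$ on $\mathcal A$. Moreover,

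$$X_{r,j}^2\preceq\tfrac12\big(F_{r,j}F_{r,j}^\top+F_{r,j}^\top F_{r,j}\big).$$

For the first term, $R^2\preceq H^{-1}$ gives $F_{r,j}F_{r,j}^\top\preceq\|H^{-1/2}C_rE_j\|^2\,RE_jR$. So, on $\mathcal B$,

$$\sum_{r,j}F_{r,j}F_{r,j}^\top\preceq34\,p\,b\chi L\,R^2\preceq\frac{34\,p\,b\chi L}{s}\,I.$$

For the second term, $E_jR^2E_j\preceq\chi E_j$ gives

$$\sum_{r,j}F_{r,j}^\top F_{r,j}\preceq\chi\sum_{r\le3p}RC_r^2R\preceq\frac{3p\chi L^2}{s}\,I.$$

Hence $\|\sum_{r,j}X_{r,j}^2\|\le V/s$ on $\mathcal B$, where $V:=17p\chi L(L+b)$.

Since $R\Sigma R$ is real and skew-symmetric, the spectrum of $\mathrm iR\Sigma R$ is symmetric about zero. Apply (3), with the signs listed by increasing $r$. It shows that, outside an event of probability at most $ne^{-2p}$, the event $\mathcal A\cap\mathcal B$ implies $\|R\Sigma R\|\le2\sqrt{pV/s}$. That is,

$$|x^*\Sigma x|\le2\sqrt{pV/s}\,\big(\|x\|_H^2+s\|x\|^2\big)\qquad\text{for all }x\in\mathbb C^n.\tag{7}$$

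### B.4 All Scales

Use (7) for $s=4^{-k}/\chi$ with $0\le k\le\lceil\log_4n\rceil$. There are at most $2n$ such values. The probability that $\mathcal A$, $\mathcal B$ or one of these inequalities fails is at most

$$\delta^2/18+\delta/3+2n^2e^{-2p}<\delta.$$

Suppose none fails. Let $\|x\|=1$ and $u:=\|x\|_H^2$. Note that $u\ge1/\operatorname{tr}H^{-1}\ge1/(n\chi)$.

If $u\ge1/\chi$, then (6) gives $|x^*\Sigma x|\le3pL\sqrt{\chi u}\le\beta\sqrt u$.

Otherwise, one of our values of $s$ satisfies $\frac12\le s/u\le2$. For it, $(u+s)/\sqrt s\le3\sqrt{u/2}$, and (7) gives

$$|x^*\Sigma x|\le3\sqrt{2pV}\,\sqrt u=3\sqrt{34}\,p\sqrt{\chi L(L+b)}\,\sqrt u\le\beta\sqrt u .$$

This proves (1), and with it Theorem 1. ∎

## Appendix C: Proofs of Theorems 2 and 3

### C.1 The Hard Matrix

Set

$$k:=\lfloor L\rfloor,\qquad\nu:=2/\chi,\qquad q:=\lceil10^5k(\nu/\mu)^2\rceil.$$

Then $k\ge\max\{3,3L/4\}$ and $\mu<\nu\le1/16$. We use $n=qk=O(\kappa^2)$ coordinates, grouped into $q$ consecutive clusters of size $k$.

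Let $P:=I_k-\mathbf 1\mathbf 1^\top/k$, and let $J:=\mathbf 1\mathbf 1^\top/q$, of size $q\times q$. Define

$$B:=\nu I_k+a\mathbf 1\mathbf 1^\top,\qquad D:=(\nu-\mu)\,J\otimes P,\qquad H:=I_q\otimes B-D.$$

Here $a:=1-\nu+(\nu-\mu)(1-1/k)/q\in[\frac{15}{16},1]$ is chosen so that $H$ has unit diagonal.

The eigenvalues of $H$ are $\mu$ on the range of $J\otimes P$, then $\nu$ on the range of $(I-J)\otimes P$, and $\nu+ak$ on the remaining $q$ dimensions. Since $\operatorname{tr}H=qk$, we have $\nu+ak\le k\le L$. Also

$$H^{-1}=I_q\otimes B^{-1}+(1/\mu-1/\nu)\,J\otimes P,\tag{8}$$

whose diagonal entries are at most $1/\nu+1/(q\mu)\le\chi$. Thus $A:=H^{1/2}$ satisfies Assumption 1.

For any order, we can write

$$\Sigma=a\bigoplus_{c=1}^qS_c-\Sigma_D.$$

Here $S_c$ is the sign matrix $S:=(\operatorname{sign}(j-l))_{j,l=0}^{k-1}$, permuted according to the order within cluster $c$. The matrix $\Sigma_D$ has zero diagonal and off-diagonal entries $\pm D_{jl}$. Absolute row and column sums give $\|\Sigma_D\|\le2\nu\le\frac18$. Every column of $D$ or $\Sigma_D$ has norm at most $\nu/\sqrt q$.

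We need one computation. For $\omega=e^{-2\mathrm i\psi}\ne1$ with $\psi$ real, let $u_\psi:=(\omega^j)_{j=0}^{k-1}$. Summing geometric series gives

$$Su_\psi=\mathrm i\cot\psi\;u_\psi-\frac{\omega^k+1}{\omega-1}\mathbf 1,\qquad Bu_\psi=\nu u_\psi+a\,\frac{\omega^k-1}{\omega-1}\mathbf 1.\tag{9}$$

We also use $a\cot(\pi/k)\ge0.18k$, which holds because $\cot(\pi/k)/k$ increases with $k$. Finally, let $g:=\mathbf 1_q\otimes u_{\pi/k}$. Its entries have modulus one, and $Hg=\mu g$.

### C.2 Proof of Theorem 2

*Part (c).* In the order $1,\dots,n$, every $S_c$ equals $S$. Since $u_{\pi/k}\perp\mathbf 1$, (9) gives

$$\|K\|\ge\frac{|g^*\Sigma g|}{\|g\|_H^2}\ge\frac{0.18k-1/8}{\mu}\ge\frac{k}{8\mu}.$$

By Lemma 3, $\mathcal T\ge k/(16\mu)\ge\kappa/25$.

*Part (b).* The matrix $H$ is at most $\nu$ on the range of $I\otimes P$, and it equals $\mu$ on the range of $J\otimes P$. Hence

$$\|K\|\ge\frac{\|(I\otimes P)\Sigma(J\otimes P)\|}{\sqrt{\nu\mu}}.$$

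For every cluster,

$$\|PS_cP\|_F^2=\|S\|_F^2-\tfrac2k\|S\mathbf 1\|^2=\tfrac13(k-1)(k-2).$$

The matrix $(I\otimes P)(\bigoplus_cS_c)(J\otimes P)$ has this same squared Frobenius norm, and its rank is at most $k-1$. Its operator norm is therefore at least $\sqrt{(k-2)/3}\ge\sqrt k/3$. It follows that

$$\|K\|\ge\frac{a\sqrt k/3-1/8}{\sqrt{\nu\mu}}\ge\frac{\sqrt k}{5\sqrt{\nu\mu}}.$$

Lemma 3 gives $\mathcal T\ge\sqrt{\chi\kappa}/20$.

*Part (a).* Now every $\tau_j$ is positive. Let $\bar\tau$ be their mean, and put $\tau_0:=\frac k{24}\sqrt{\mu/\nu}$. We show that $\mathcal T\ge k/(48\sqrt{\nu\mu})$, which exceeds $\sqrt{\chi L\kappa}/100$.

**Case 1: $\bar\tau\ge\tau_0$.** We have

$$\|N+I\|\ge\frac{\operatorname{Re}\,g^*(\Theta+\Sigma)g}{\|g\|_H^2}=\frac{\bar\tau}{\mu},$$

and Lemma 3 gives the claim.

**Case 2: $\bar\tau<\tau_0$.** Choose a cluster in which the mean of the $\tau_j$ is below $\tau_0$. List its coordinates in the order in which they are visited, and let $\Theta_c$ be its part of $\Theta$.

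By the intermediate value theorem, there is $\psi\in(\frac\pi{2k},\frac\pi k)$ such that

$$\eta:=\frac a\nu\cot\psi=-\cot(k\psi).$$

It satisfies $k/(6\nu)\le\eta\le k/\nu$. By (9), $aSu_\psi=\mathrm i\eta Bu_\psi$.

Apply Lemma 4 with $U=B^{-1/2}\Theta_cB^{-1/2}$, $V=aB^{-1/2}SB^{-1/2}-\mathrm i\eta I$, and $v$ proportional to $B^{1/2}u_\psi$. The entries of $u_\psi$ have modulus one and $B\succeq\nu I$, so $v^*Uv\le\tau_0/\nu$. We obtain $x\in\mathbb C^k$ with

$$\|x\|_B=1,\qquad\|e\|_{B^{-1}}\le\tau_0/\nu,\qquad\text{where }e:=(\Theta_c+aS-\mathrm i\eta B)x .$$

Extend $x$ and $e$ by zero outside the cluster. Then

$$(\Theta+\Sigma-\mathrm i\eta H)x=e-(\Sigma_D-\mathrm i\eta D)x.$$

By (8), $\|e\|_{H^{-1}}^2\le\big(1+\frac{\nu}{q\mu}\big)\|e\|_{B^{-1}}^2$. Similarly, $\|x\|_H^2\ge1-1/q$. The column bounds of Section C.1, together with $\|x\|_1\le\sqrt{k/\nu}$ and $(1+\eta)\nu\le2k$, give

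$$\|(\Sigma_D-\mathrm i\eta D)x\|_{H^{-1}}\le\frac{2k\sqrt{k/q}}{\sqrt{\nu\mu}}\le0.16\,\frac{\tau_0}\nu .$$

Thus $w:=H^{1/2}x$ satisfies $\|(N-\mathrm i\eta I)w\|\le\sigma\|w\|$ with

$$\sigma:=\frac{2\tau_0}\nu=\frac k{12\nu}\sqrt{\mu/\nu}\le\frac\eta2 .$$

Lemma 3 now yields $\mathcal T\ge\eta^2/(4\sigma)\ge k/(12\sqrt{\nu\mu})$. ∎

### C.3 Proof of Theorem 3

Let $v$ be a real unit eigenvector of $H$ for $\lambda$.

*Part (a).* We have $\det M=(1-\gamma)^n$, so the spectral radius is at least $|1-\gamma|$. Hence $\mathcal T=\infty$ unless $0<\gamma<2$. In that range,

$$\mathcal T\ge\frac1{1-|1-\gamma|}\ge\frac1{2-\gamma}\ge\frac1{2\tau}.$$

Lemma 3 also gives $\mathcal T\ge\frac12v^\top Nv=\tau/(2\lambda)$. Multiplying the two bounds proves the claim.

*Part (b).* Generate the order from independent uniform variables $U_j\in[0,1]$, and put $s_{jl}:=\operatorname{sign}(U_j-U_l)$. With $e_j$ the standard basis vectors,

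$$H^{-1/2}\Sigma v=\sum_{j<l}s_{jl}Y_{jl},\qquad Y_{jl}:=H_{jl}\,H^{-1/2}(v_le_j-v_je_l).$$

Write $s_{jl}=2(U_j-U_l)+r_{jl}$. Then $\mathbb E[r_{jl}\mid U_j]=\mathbb E[r_{jl}\mid U_l]=0$ and $\mathbb Er_{jl}^2=\frac13$. So the $r_{jl}$, for $j<l$, are orthogonal to each other and to every $U_i$. Consequently,

$$\mathbb E\|H^{-1/2}\Sigma v\|^2\ge\frac13\sum_{j<l}\|Y_{jl}\|^2\ge\frac{(1-\varrho)\chi_0}3\sum_{j<l}H_{jl}^2(v_j^2+v_l^2)\ge\frac{(1-\varrho)\chi_0\,\zeta}3 .$$

Finally, Lemma 3 gives $\mathcal T_{\min}\ge\frac12\|Kv\|=\|H^{-1/2}\Sigma v\|/(2\sqrt\lambda)$. ∎

## Appendix D: Proofs for the Applications

*Proof of Corollary 1.* The eigenvectors of one copy of the Laplacian are products of sines, indexed by $k\in\{1,\dots,1/h-1\}^d$. Their squared entries are at most $(2h)^d$. The corresponding eigenvalues lie between $4h^2|k|^2$ and $\min\{\pi^2h^2|k|^2,\,4d\}$.

Hence $L=O(1)$ and $\lambda_{\min}(H)\asymp h^2$. Also

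$$(H^{-1})_{jj}\le c_1^{-1}(\Delta^{-1})_{jj}=O\Big(h^{d-2}\sum_k|k|^{-2}\Big).$$

This is $O(\log(1/h))$ for $d=2$ and $O(1)$ for $d\ge3$. Apply Theorem 1 with $\delta=1/n$, and Theorem 3(a). ∎

*Proof of Corollary 2.* Let $G$ be the matrix before normalization, and let $W:=G^\top G$. All statements below hold simultaneously with probability $1-o(1)$, by Gaussian and chi-square tail bounds and a union bound.

- Every column of $G$ has squared norm of order $n$.
- With probability at least $1-2e^{-t^2/2}$, all singular values of $G$ lie within $\sqrt n+t$ of $\sqrt{n+k}$ (Davidson & Szarek, 2001). Taking $t=k/(6\sqrt n)$ gives $\lambda_{\max}(H)=O(1)$ and $\lambda_{\min}(H)=\Omega(k^2/n^2)$.
- The squared distance from a column to the span of the others is $1/(W^{-1})_{jj}$. It is chi-square with $k+1$ degrees of freedom. Hence $(H^{-1})_{jj}\asymp n/k$ for all $j$.
- Let $c$ be the vector of coefficients in the regression of the first column on the others. Then $\|c\|^2$ is distributed as a ratio of chi-square variables with $n-1$ and $k+2$ degrees of freedom, so it has order $n/k$. The Rayleigh quotient of $W$ at $(1,-c)$ is therefore $O(k^2/n)$. Hence $\lambda_{\min}(H)\asymp k^2/n^2$.
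- Project columns $j$ and $l$ off the span of the other $n-2$ columns. The results are independent Gaussian vectors in dimension $k+2$, and the ratio defining $\varrho$ is the absolute cosine of their angle. Hence $\varrho=o(1)$.
- Given column $j$, the components of the other columns along it are independent standard Gaussians. Hence $\zeta\asymp1$.

Thus $\kappa\asymp(n/k)^2$, and we may take $L\asymp1$, $\mu\asymp1/\kappa$ and $\chi\asymp\chi_0\asymp\sqrt\kappa$. Theorem 1 with $\delta=1/n$ gives the upper bound, and Theorem 3(b) gives the lower bound. ∎
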